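\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rHP}{\mathrm{HP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Shadows and rook polynomial of frame polyominoes]{Shadows and switching rook polynomial of frame polyominoes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jahangir and Navarra proved that the coordinate ring of a frame polyomino has the switching rook polynomial as its $h$-polynomial. We give a short and self-contained proof. The Hilbert series counts certain multisets of vertices, and the switching rook polynomial counts the multisets of cells which obey the same rule. One elementary bijection, applied along the rows and then along the columns, turns vertices into edges and edges into cells. Each time it changes the generating function only by a power of $1-t$.
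\end{abstract}

\maketitle

\section{Introduction}

\noindent Ideals generated by $2$-minors of a generic matrix are a classical meeting point of algebra and combinatorics. Qureshi \cite{Q} attached such an ideal to every polyomino $\cP$, and one would like to read the invariants of the quotient ring $K[\cP]$ from the shape of $\cP$.

For the Hilbert series the expected answer involves rooks. Rinaldo and Romeo \cite{RR} identified the $h$-polynomial of a simple thin polyomino with its rook polynomial. Qureshi, Rinaldo and Romeo \cite{QRR} treated parallelogram polyominoes by counting rook configurations up to switches. Jahangir and Navarra \cite[Theorem 4.7]{JN} obtained the same description for \emph{frame polyominoes}, which are rectangles with a parallelogram hole. They describe the facets of the initial complex, construct a shelling, and match facets with rook configurations through a long case analysis. A second method, induction by a short exact sequence, was applied to certain convex collections of cells by Navarra, Qureshi and Rinaldo \cite{NQR}. Wang and Guo \cite[Theorem 5.13]{WG} extended it to all collections satisfying Qureshi's condition for a quadratic Gr\"obner basis, frames included. Their induction does not stay among collections of cells, so they first carry the theory over to a larger class, the natural polyocollections.

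We prove the theorem of Jahangir and Navarra by a direct count on the given polyomino. It needs no shelling, exact sequence or auxiliary class of shapes, and no prior knowledge of primality, Cohen--Macaulayness or dimension. The idea is that a fence has one more post than it has panels. A row of vertices is a fence whose panels are edges, and a column of these edges is a fence whose panels are cells. We trade posts for panels, one fence at a time, and each spare post contributes a factor $1/(1-t)$. The only outside result used to compute the Hilbert series is Newman's diamond lemma.

Several ingredients have earlier sources. For a rectangle with $m\times n$ vertices, the identity to be proved is Euler's transformation
\[
\sum_{k\ge 0}\binom{m+k-1}{k}\binom{n+k-1}{k}t^k=\frac{1}{(1-t)^{m+n-1}}\sum_{k\ge0}\binom{m-1}{k}\binom{n-1}{k}t^k,
\]
and our two steps imitate its classical derivation from two Pfaff transformations \cite[Section 2.2]{AAR}. Shadows go back to Viennot \cite{V} and are a familiar tool for ladder determinantal rings (see \cite{R}). Lemmas \ref{lem:quarters} and \ref{lem:normal} adapt the Gr\"obner basis arguments of \cite[Corollary 1.2]{HQ} and \cite[Theorem 4.1]{Q}. We prove them for real points, so that they serve for monomials and rooks at once. The resulting representatives of the switching classes are the canonical configurations of \cite{QRR,JN}.

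Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:standard} we introduce standard multisets and carry out the count (Theorem \ref{thm:count}). In Section \ref{sec:rooks} we recall the switching rook polynomial and deduce the main result (Theorem \ref{thm:main}).

\section{Polyominoes and their coordinate rings}\label{sec:prelim}

\noindent A \emph{cell} is a closed unit square with corners in $\ZZ^2$. A \emph{polyomino} $\cP$ is a finite non-empty set of cells which is connected through common edges. We write $\Omega$ for the union of its cells and $V(\cP)=\Omega\cap\ZZ^2$ for the set of its vertices. A rectangle $[a,b]\times[c,d]$, with real coordinates and possibly degenerate, is \emph{inner} if it is contained in $\Omega$. For points $u=(u_1,u_2)$ and $v=(v_1,v_2)$ we write
\[
u\nwarrow v\quad\text{if}\quad u_1<v_1,\quad u_2>v_2\quad\text{and}\quad [u_1,v_1]\times[v_2,u_2]\text{ is inner.}
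\]

Fix a field $K$. The \emph{coordinate ring} of $\cP$ is $K[\cP]=K[x_v:v\in V(\cP)]/I_\cP$, where
\[
I_\cP=\big(x_ux_v-x_{(u_1,v_2)}x_{(v_1,u_2)}\ :\ u,v\in V(\cP),\ u\nwarrow v\big).
\]
Its Hilbert series $\rHP_{K[\cP]}(t)=\sum_k\dim_K K[\cP]_k\,t^k$ has a unique expression $h(t)/(1-t)^d$ with $h\in\ZZ[t]$ and $h(1)\ne0$. The numerator is the \emph{$h$-polynomial} and $d$ is the Krull dimension.

We use the diamond lemma in the following form.

\begin{prop}[Newman \cite{N}]\label{prop:newman}
Let $\to$ be a relation on a set, with no infinite sequence $M_1\to M_2\to\cdots$. Suppose that whenever $M\to M'$ and $M\to M''$, some element can be reached from both $M'$ and $M''$ in zero or more steps. Then each class of the equivalence relation generated by $\to$ contains exactly one element from which no step is possible.
\end{prop}

\section{Standard multisets of a frame polyomino}\label{sec:standard}

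\noindent We first isolate the one geometric property of frames that we need. From it we derive a normal form for multisets of points, and then we count normal forms.

\begin{defn}[\cite{JN}]
A \emph{parallelogram polyomino} consists of the cells between two lattice paths with north and east steps which have the same endpoints and meet nowhere else. A \emph{frame polyomino} is what remains of a rectangle of cells after deleting a parallelogram polyomino lying in its interior.
\end{defn}

From now on $\cP$ is a frame polyomino. Note that a half-turn, or the reflection exchanging the two coordinates, takes frames to frames.

\begin{lemma}\label{lem:quarters}
Let $a_1<a_2<a_3$ and $b_1<b_2<b_3$ be real numbers. If $[a_1,a_2]\times[b_2,b_3]$ and $[a_2,a_3]\times[b_1,b_2]$ are inner, then $[a_1,a_2]\times[b_1,b_2]$ or $[a_2,a_3]\times[b_2,b_3]$ is inner.
\end{lemma}

\begin{proof}
Let $U$ be the interior of the deleted parallelogram. It is connected. It is also closed under coordinatewise minimum and maximum, since it is the region strictly between the graphs of two non-decreasing functions. If the claim fails, then $U$ contains a point $u$ of $[a_1,a_2)\times[b_1,b_2)$ and a point $v$ of $(a_2,a_3]\times(b_2,b_3]$. The image of $U$ under $z\mapsto\min(\max(z,u),v)$ is a connected subset of $U\cap([a_1,a_3]\times[b_1,b_3])$ containing $u$ and $v$. This is impossible, because the two given inner rectangles miss $U$ and separate $u$ from $v$ in $[a_1,a_3]\times[b_1,b_3]$.
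\end{proof}

An \emph{inversion} in a finite multiset of points of $\Omega$ is a pair of members $u\nwarrow v$. To \emph{straighten} it is to replace $u,v$ by the other two corners $(u_1,v_2),(v_1,u_2)$ of their rectangle. Two multisets are \emph{equivalent} if they are linked by straightenings and their inverses.

\begin{lemma}\label{lem:normal}
Each equivalence class contains exactly one multiset without inversions.
\end{lemma}

\begin{proof}
Straightening preserves the multiset of abscissae and the multiset of ordinates, so classes are finite. It strictly increases the sum of $z_1z_2$ over the members $z$, so it cannot go on forever. By Proposition \ref{prop:newman} it suffices to continue any two different straightenings of a multiset to a common result. If they involve four members, they commute. Otherwise they involve three, and we may ignore the others.

Suppose that the shared member is the upper left corner of both rectangles $R$ and $R'$; the case of the lower right corner is symmetric. If $u,v\in R\cup R'$ and $u$ is strictly above and to the left of $v$, then their rectangle lies in whichever of $R,R'$ contains $v$. Hence repeated straightening keeps the three points in $R\cup R'$ and stops only when they form a chain in the coordinatewise order. A chain is determined by its multisets of abscissae and of ordinates, so the result does not depend on the first step.

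In the remaining case the points are $(a_1,b_3)\nwarrow(a_2,b_2)\nwarrow(a_3,b_1)$. By Lemma \ref{lem:quarters}, after a half-turn if necessary, $[a_2,a_3]\times[b_2,b_3]$ is inner. Then either straightening leads in one more step to $\{(a_1,b_2),(a_2,b_1),(a_3,b_3)\}$.
\end{proof}

Vertices, edges and cells of $\cP$ will be called \emph{pieces}. A piece is a possibly degenerate rectangle, so it has an upper left and a lower right corner.

\begin{defn}
The \emph{shadow} of a vertex $v$ is $\Sh(v)=\{u\in V(\cP):u\nwarrow v\}$. The shadow of a piece is that of its lower right corner, and the shadow of a multiset of pieces is the union of the shadows of its members. A finite multiset of pieces is \emph{standard} if no member has its upper left corner in the shadow of another member. Here two copies of a piece count as different members. For a set $X$ of pieces we put
\[
F_X(t)=\sum_M t^{|M|},
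\]
where $M$ runs over the standard multisets of elements of $X$.
\end{defn}

Fix $\eps\in\{0,1\}$. A \emph{fence} at height $y\in\ZZ$ is an inner rectangle $[p,q]\times[y,y+\eps]$ with $[p,q]$ maximal. Its \emph{posts} and its \emph{panels} are, respectively, the pieces
\[
\{i\}\times[y,y+\eps]\quad(p\le i\le q)\qquad\text{and}\qquad[i,i+1]\times[y,y+\eps]\quad(p\le i<q),
\]
with $i\in\ZZ$. For $\eps=0$ the posts are the vertices of $\cP$ and the panels are its horizontal edges. For $\eps=1$ the posts are the vertical edges and the panels are the cells. Every post or panel belongs to exactly one fence.

List the fences as $L_1,\dots,L_N$ in order of non-decreasing height. Shadows respect this order:
\begin{itemize}
\item[$(*)$] If a vertex on the top side of a fence $L$ is in the shadow of a post or panel of another fence $L'$, then $L'$ is strictly lower than $L$.
\end{itemize}
Indeed, their heights $y,y'$ satisfy $y'<y+\eps$, so $y'\le y$. If $y'=y$, then $\eps=1$ and an inner rectangle of height one joins $L$ to $L'$, against maximality.

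Now let $L=[p,q]\times[y,y+\eps]$ be a fence, and let $S$ be the shadow of a multiset of posts or panels of earlier fences. Call an integer $i\in[p,q]$ \emph{dark} if $(i,y+\eps)\in S$, and \emph{lit} otherwise. Since $L$ cannot be extended to the right, $q$ is lit. Since it cannot be extended to the left, $\Sh(p,y)=\emptyset$.

\begin{lemma}\label{lem:shadow}
Let $\ell_0<\dots<\ell_k=q$ be the lit integers. Then $\Sh(\ell_0,y)\subseteq S$, and
\[
S\cup\Sh(\ell_i,y)=S\cup\Sh(\ell_{i-1}+1,y)\qquad\text{for }1\le i\le k.
\]
\end{lemma}

\begin{proof}
Let $(a,b)$ be $(p,\ell_0)$ or $(\ell_{i-1}+1,\ell_i)$. In both cases we must show that $S\cup\Sh(a,y)=S\cup\Sh(b,y)$. Every integer $c$ with $a\le c<b$ is dark, so there is a vertex $w=(d,e)$, depending on $c$, with $(c,y+\eps)\in\Sh(w)\subseteq S$. We have $e<y$ by $(*)$, and $c<d\le b$ because $b$ is lit. The rectangle $[c,d]\times[e,y]$ is inner.

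Let $u\in\Sh(b,y)$. If $u_1<a$, then $u\in\Sh(a,y)$. Otherwise take $c=u_1$. Both $[c,d]\times[e,y]$ and $[c,d]\times[y,u_2]$ are inner, so $u\in\Sh(w)\subseteq S$.

Conversely, let $u\in\Sh(a,y)$. Then $a\neq p$, so $a-1$ is lit. Let $c$ be the largest integer in $[a,b]$ with $u\in\Sh(c,y)$, and suppose that $c<b$. Apply Lemma \ref{lem:quarters} to $[u_1,c]\times[y,u_2]$ and $[c,d]\times[e,y]$. The rectangle $[c,d]\times[y,u_2]$ is not inner, by the choice of $c$, so $[u_1,c]\times[e,y]$ is. As $u_1\le a-1$, the rectangle $[a-1,d]\times[e,y]$ is inner, and so is $[a-1,d]\times[y,y+\eps]\subseteq L$. Thus $(a-1,y+\eps)\in\Sh(w)$ and $a-1$ is dark, a contradiction. Hence $c=b$, that is, $u\in\Sh(b,y)$.
\end{proof}

\begin{exa}
In Figure \ref{fig:fence} the cell $[2,3]\times[1,2]$ is deleted from $[0,5]\times[0,4]$. Take $\eps=0$ and $L=[0,5]\times\{2\}$. The black vertices $(1,1)$ and $(4,1)$ have shadow $S=\{0,3\}\times\{2,3,4\}$, so the lit integers are $1,2,4,5$. The post $A_0$ adds nothing to $S$, and for $i=1,2,3$ the post $A_i$ adds the same vertices as the panel $B_i$.
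\end{exa}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,every node/.style={font=\scriptsize}]
\fill[black!15] (0,1) rectangle (1,4);
\fill[black!15] (3,1) rectangle (4,4);
\draw[black!45] (0,0) grid (5,4);
\draw (0,0) rectangle (5,4);
\draw (2,1) rectangle (3,2);
\node at (2.5,1.4) {hole};
\draw[line width=2pt] (1,2)--(3,2) (4,2)--(5,2);
\fill (1,1) circle (2.5pt);
\fill (4,1) circle (2.5pt);
\foreach \x/\k in {1/0,2/1,4/2,5/3}{
  \draw[fill=white] (\x,2) circle (2.5pt);
  \node[below left] at (\x,2) {$A_{\k}$};}
\foreach \x/\k in {1.5/1,2.5/2,4.5/3}{
  \node[above] at (\x,2) {$B_{\k}$};}
\end{tikzpicture}
\caption{The posts and panels of a fence which remain available.}
\label{fig:fence}
\end{figure}

\begin{prop}\label{prop:fence}
Let $X$ be the set of all posts and $Y$ the set of all panels. Then
\[
F_X(t)=\frac{F_Y(t)}{(1-t)^{|X|-|Y|}}.
\]
\end{prop}

\begin{proof}
By induction on $r$ we construct a bijection $M\mapsto(M',n_1,\dots,n_r)$. Here $M$ ranges over the standard multisets of posts of $L_1,\dots,L_r$, $M'$ over the standard multisets of their panels, and each $n_i$ over the non-negative integers. We require that
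\[
\Sh(M)=\Sh(M')\qquad\text{and}\qquad|M|=|M'|+n_1+\dots+n_r.
\]
Each fence has one more post than it has panels, so $N=|X|-|Y|$ and the case $r=N$ proves the claim.

The case $r=0$ is trivial. Let $M$ and $M'$ correspond on $L_1,\dots,L_{r-1}$, and use the notation of Lemma \ref{lem:shadow} for $L=L_r$ and their common shadow $S$. By $(*)$, a piece added on $L$ cannot shade the upper left corner of an earlier member. So the standard extensions of $M$ or $M'$ to $L$ are obtained by adding a standard multiset of posts or panels of $L$ with upper left corners outside $S$. The available posts and panels are therefore
\[
A_i=\{\ell_i\}\times[y,y+\eps]\quad(0\le i\le k),\qquad B_i=[\ell_{i-1},\ell_{i-1}+1]\times[y,y+\eps]\quad(1\le i\le k).
\]
If $\eps=0$, all multisets of the $A_i$, and all multisets of the $B_i$, are standard. If $\eps=1$, a multiset of the $A_i$ is standard exactly when all its members are equal, and a multiset of the $B_i$ exactly when it has at most one member. Writing multisets as monomials, we match the extensions by
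\begin{align*}
A_0^{n}A_1^{m_1}\cdots A_k^{m_k}&\mapsto(B_1^{m_1}\cdots B_k^{m_k},\,n)&&\text{if }\eps=0,\\
A_0^n\mapsto(1,\,n),\qquad A_i^{n+1}&\mapsto(B_i,\,n)\quad(1\le i\le k)&&\text{if }\eps=1,
\end{align*}
where $n\ge0$, and we set $n_r=n$. Both maps are bijections which lower the size by $n$. By Lemma \ref{lem:shadow}, the shadow of $A_0$ adds nothing to $S$, and for $i\geq 1$ those of $A_i$ and $B_i$ add the same vertices. Hence the extended multisets again have equal shadows.
\end{proof}

\begin{thm}\label{thm:count}
The standard multisets of vertices and of cells of $\cP$ are related by
\[
F_{V(\cP)}(t)=\frac{F_{\cP}(t)}{(1-t)^{|V(\cP)|-|\cP|}}.
\]
\end{thm}

\begin{proof}
Let $E$ be the set of horizontal edges of $\cP$. Proposition \ref{prop:fence} with $\eps=0$ gives $F_{V(\cP)}=F_E/(1-t)^{|V(\cP)|-|E|}$. The reflection exchanging the coordinates turns horizontal edges into vertical ones. It preserves standardness, because it reverses $\nwarrow$ and exchanges upper left with lower right corners. So Proposition \ref{prop:fence} with $\eps=1$, applied to the reflected frame, gives $F_E=F_\cP/(1-t)^{|E|-|\cP|}$.
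\end{proof}

\section{Hilbert series and switching rook polynomial of a frame polyomino}\label{sec:rooks}

\noindent It remains to recognize the two series in Theorem \ref{thm:count}. We recall the definitions of \cite{QRR,JN}, placing each rook at the centre of its cell.

Two rooks \emph{attack} each other if a horizontal or vertical segment contained in $\Omega$ joins them. A \emph{rook configuration} is a set of pairwise non-attacking rooks on distinct cells of $\cP$. If two of its rooks occupy opposite corner cells of a rectangle of cells of $\cP$, a \emph{switch} moves them to the other two corner cells. The result is again a rook configuration, since it occupies the same maximal horizontal and vertical segments of $\Omega$. The \emph{switching rook polynomial} is $\tilde r_\cP(t)=\sum_j\tilde r_jt^j$, where $\tilde r_j$ counts the configurations of $j$ rooks up to sequences of switches. Its degree is the \emph{rook number} of $\cP$.

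\begin{thm}\label{thm:main}
For every frame polyomino $\cP$ and every field $K$,
\[
\rHP_{K[\cP]}(t)=\frac{\tilde r_\cP(t)}{(1-t)^{|V(\cP)|-|\cP|}}.
\]
In particular, $K[\cP]$ has $h$-polynomial $\tilde r_\cP(t)$ and Krull dimension $|V(\cP)|-|\cP|$.
\end{thm}

\begin{proof}
Identify monomials with multisets of vertices. As a vector space, $I_\cP$ is spanned by the differences of two monomials related by a straightening. So the equivalence classes of multisets of vertices index a homogeneous basis of $K[\cP]$. A multiset of vertices is standard exactly when it has no inversion, and Lemma \ref{lem:normal} gives $\rHP_{K[\cP]}=F_{V(\cP)}$.

A switch is precisely a straightening of two centres, or the inverse of one. So, by Lemma \ref{lem:normal} again, $\tilde r_\cP$ counts the rook configurations without inversions. The upper left corner of a cell $C$ is in the shadow of a cell $D$ exactly when $C$ is weakly above and weakly to the left of $D$ and the rectangle of cells which they span lies in $\cP$. Hence a multiset of cells is standard exactly when it has no repeated cell, no attacking pair and no inversion of centres. This gives $\tilde r_\cP=F_\cP$.

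The formula now follows from Theorem \ref{thm:count}, and the last assertion from $\tilde r_\cP(1)>0$.
\end{proof}

The ring $K[\cP]$ is known to be Cohen--Macaulay (see \cite{HQ} and \cite[Proposition 3.2]{JN}), so its regularity is the degree of its $h$-polynomial. With this fact, which was not used above, we also recover \cite[Corollary 4.8]{JN}.

\begin{coro}
The rook number of a frame polyomino $\cP$ equals $\operatorname{reg}K[\cP]$.
\end{coro}

\begin{rmk}
The shape of $\cP$ entered the proof of Theorem \ref{thm:main} only through the property in Lemma \ref{lem:quarters}, which is invariant under the two symmetries we used. The theorem and its proof are therefore valid for every finite collection of cells with that property. For integer coordinates this is Qureshi's condition, called type $\mathcal Q_2$ in \cite{WG}. Both Lemma \ref{lem:normal} and Lemma \ref{lem:shadow} rely on it, so the argument does not settle the conjecture \cite[Conjecture 4.9]{JN} that $h(t)=\tilde r_\cP(t)$ for all polyominoes.
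\end{rmk}

\end{document}
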